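\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand\headd{\mathrel{\prec\mkern-3mu\prec_{\rm hd}}}
\newcommand\taill{\mathrel{\prec\mkern-3mu\prec_{\rm tl}}}

\begin{document}

\title[Interpolation by a change of variable]{The Lorentz--Shimogaki--Arazy--Cwikel theorem by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cadilhac, Sukochev and Zanin describing the quasi-Banach interpolation spaces for $(L_p,L_\infty)$, $(L_0,L_q)$ and $(L_p,L_q)$. The operators it requires are given by two explicit changes of variable. The second one also yields the Levitina--Sukochev--Zanin conjecture on sequence spaces.
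\end{abstract}

\maketitle

\section{Introduction}

Since the work of Calder\'on \cite{Cal66} and Mityagin \cite{Mit65} on $(L_1,L_\infty)$, interpolation spaces between $L_p$-spaces have been described by inequalities between decreasing rearrangements. The main later steps are due to Lorentz and Shimogaki \cite{LS71}, Sparr \cite{Spa78}, Cwikel \cite{Cwi81}, and Arazy and Cwikel \cite{AC84}. Cadilhac \cite{Cad}, and then Cadilhac, Sukochev and Zanin \cite{CSZ}, carried these descriptions over to quasi-Banach spaces. In \cite{CSZ} the scale starts at $L_0$, the space of functions whose support has finite measure.

Unless stated otherwise, functions are defined on $(0,\infty)$ with Lebesgue measure $m$. Write $\mu(f)$ for the right-continuous decreasing rearrangement of $|f|$. {\bf Head majorization} and {\bf tail majorization} are the relations
\begin{align*}
g\headd f&\iff \int_0^t\mu(g)\le\int_0^t\mu(f)\quad\text{for all }t>0,\\
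g\taill f&\iff \int_t^\infty\mu(g)\le\int_t^\infty\mu(f)\quad\text{for all }t>0,
\end{align*}
on $L_1+L_\infty$ and on $L_0+L_1$ respectively. A quasi-Banach function space $E$ is called {\bf $p$-head monotone} if, for some constant $c$ and all $f,g\in L_p+L_\infty$,
\[
f\in E,\quad |g|^p\headd|f|^p\quad\Longrightarrow\quad g\in E,\quad \|g\|_E\le c\|f\|_E .
\]
It is {\bf $q$-tail monotone} if the same holds for $f,g\in L_0+L_q$ with $|g|^q\taill|f|^q$. Our purpose is to give a simple proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{CSZ}}]\label{thm:main}
Let $0<p<q<\infty$ and let $E\ne\{0\}$ be a quasi-Banach function space, not assumed to be symmetric. Then:
\begin{enumerate}[{\rm (a)}]
\item $E\in\Int(L_p,L_\infty)$ if and only if $E$ is $p$-head monotone;
\item $E\in\Int(L_0,L_q)$ if and only if $E$ is $q$-tail monotone;
\item $E\in\Int(L_p,L_q)$ if and only if $E\in\Int(L_0,L_q)\cap\Int(L_p,L_\infty)$.
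\end{enumerate}
\end{thm}

The main difficulty is to turn a majorization into an operator sending $f$ to $g$. In \cite{CSZ} this takes three partition lemmas, the first going back to Braverman and Mekler, and four operator lemmas. Part (c) then uses a decomposition lemma, and the couple $(L_0,L_q)$ requires its own uniform boundedness and closed graph arguments. The earlier treatment of symmetric spaces in \cite{Cad} obtains tail monotonicity from the theorem of Sparr and Cwikel that $(L_p,L_q)$ is a Calder\'on couple. The abstract Arazy--Cwikel theorem of Astashkin and Nilsson \cite{AN} concerns $K$-monotone spaces, so it also needs that theorem to reach all interpolation spaces.

We use none of these tools. For decreasing $f$ and $g$, the operator is
\[
h\longmapsto\frac{g}{f\circ\varphi}\,h\circ\varphi,\qquad\text{where}\quad
\int_0^{\varphi(t)}f^p=\frac12\int_0^tg^p\quad\text{or}\quad\int_{\varphi(t)}^\infty f^q=\int_t^\infty g^q .
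\]
In the first case, the factor $\frac12$ makes the weight bounded. In the second, we use $\varphi$ only where $g>f$; there the weight exceeds $1$, which is what controls supports. Both estimates use the majorization inequality only at the point $t$ under consideration, and for this reason (c) needs no decomposition lemma. All uniform constants come from one short argument, Lemma \ref{lem:uniform}, which treats the two orders together.

The closest earlier construction is \cite[Proposition 3.2]{Cad}. There Cadilhac realizes head majorization by a monotone change of variable, after discretizing the values of $f$ and $g$, cutting off a part of $f$ and rearranging what remains. The factor $\frac12$ removes these three steps. Our second equation is a continuous form of the choice of indices in \cite[Lemma 5.1]{CSZ}. The idea of deducing (c) from Holmstedt's formula by asking, for each $t$, which of the two inequalities holds is taken from \cite{Cad,CSZ}; see also \cite{CN17}.

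In Section \ref{sec:seq} we recover the second theorem of \cite{CSZ}, which answered a question from \cite{LSZ}. Astashkin, Cwikel and Nilsson \cite{ACN} gave another solution, through a study of orbits in the couples $(\ell^p,\ell^q)$.

\begin{thm}[{\cite[Theorem 1.2]{CSZ}}]\label{thm:seq}
For $1\le q<\infty$ and a nonzero quasi-Banach sequence space $E\subset\ell^\infty$, the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $E\in\Int(\ell^p,\ell^q)$ for some $p\in(0,q)$;
\item $E$ is $q$-tail monotone;
\item $E\subset\ell^q$, and $v\in E$ whenever $u\in E$ and $|v|^q\taill|u|^q$.
\end{enumerate}
\end{thm}

The inclusion $E\subset\ell^q$ in (c) is implicit in \cite{CSZ}, where tail majorization is defined only on $L_0+L_1$. The example $E=\ell^\infty$ shows that it is needed.

\section*{Preliminaries}

\subsection*{Interpolation spaces}

Sequences indexed by $\Zb_+$ are viewed as functions constant on each interval $[n,n+1)$. The preliminaries, Section \ref{sec:mon} and Lemma \ref{lem:holm} apply both to functions and to sequences.

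Let $\X$ be the space of measurable functions modulo null sets. A {\it quasi-Banach function space} is a subspace $E\ne\{0\}$ of $\X$ with a complete quasi-norm, such that $|g|\le|f|$ and $f\in E$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$. Set $\|f\|_0=m(\supp f)$. For $0\le r\le\infty$, let $\|T\|_{r\to r}$ be the best constant $M$ in $\|Th\|_r\le M\|h\|_r$. For $0\le p<q\le\infty$, a linear operator $T$ on $L_p+L_q$ is {\it bounded on the couple} $(L_p,L_q)$ if $\|T\|_{p\to p}$ and $\|T\|_{q\to q}$ are finite. We write $E\in\Int(L_p,L_q)$ if $L_p\cap L_q\subset E\subset L_p+L_q$ and each such $T$ restricts to a bounded operator on $E$. Constants implied by $\lesssim$ depend only on $p$, $q$ and $E$.

Let $\kappa\ge1$ be the constant in the quasi-triangle inequality of $E$. Completeness is used only in the following form: if $\sigma=\sum_{n\ge1}\kappa^n\|x_n\|_E<\infty$, then
\begin{equation}\label{eq:dom}
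\text{there is $h\in E$ with $\|h\|_E\le\kappa\sigma$ and $|x_n|\le h$ for all $n$.}
\end{equation}
Indeed, the partial sums $s_N$ of $\sum|x_n|$ are Cauchy and have quasi-norm at most $\sigma$. If $s$ is their limit and $h=|s|$, then $(|x_n|-h)_+\le|s_N-s|$ for all $N\ge n$, so $(|x_n|-h)_+=0$.

\subsection*{Rearrangements and symmetry}

Recall that $\mu(t,f)=\inf\{\lambda\ge0:m(|f|>\lambda)\le t\}$ and that $\mu(s+t,f+g)\le\mu(s,f)+\mu(t,g)$. Let $D$ be the dilation $Df(t)=f(t/2)$. Given $f\in L_0+L_\infty$ and $t>0$, the {\it splitting of $f$ at $t$} is $f=a+b$ with $a=f\chi_{\{|f|>\mu(t,f)\}}$. It satisfies
\begin{equation}\label{eq:split}
\|a\|_0\le t,\qquad \mu(a)\le\mu(f)\chi_{(0,t)},\qquad \mu(b)\le\min\{\mu(f),\mu(t,f)\}.
\end{equation}

The next lemma is standard (compare the preliminaries of \cite{CSZ}).

\begin{lem}\label{lem:sym}
Let $f,g\in L_0+L_\infty$ with $\mu(f)=\mu(g)$. There is a linear operator $W$ on $\X$ with $Wf=g$ and $\|W\|_{r\to r}\le2$ for all $0\le r\le\infty$.
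\end{lem}

\begin{proof}
Let $N$ be the largest integer with $m(|f|>2^N)=\infty$, or $N=-\infty$ if there is none. For integers $k\ge N$ put
\[
F_k=\{2^k<|f|\le2^{k+1}\},\qquad G_k=\{2^k<|g|\le2^{k+1}\},
\]
except that $G_N=\{0<|g|\le2^{N+1}\}$ when $N$ is finite. The $G_k$ partition $\supp g$, and $m(F_k)=m(G_k)$; both measures are infinite for $k=N$. Choose measure preserving bijections $G_k\to F_k$ modulo null sets. (They exist since $t\mapsto m(Z\cap(0,t))$ identifies a set $Z$ with $(0,m(Z))$; for sequences, take any bijections.) Together they form a map $\omega$ on $\supp g$ with $|g|\le2|f\circ\omega|$. Put $Wh=\frac{g}{f\circ\omega}\,h\circ\omega$ on $\supp g$ and $Wh=0$ elsewhere.
\end{proof}

\section{Monotone spaces}\label{sec:mon}

We handle the two orders at once. Fix $r\in(0,\infty)$ and one of the following two lines:
\[
\begin{array}{llll}
\text{(head)}& I_t=(0,t),& V=L_r+L_\infty,& V'=L_r\cap L_\infty;\\[2pt]
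\text{(tail)}& I_t=(t,\infty),& V=L_0+L_r,& V'=L_0\cap L_r.
\end{array}
\]
A function $f\in\X$ lies in $V$ exactly when $\int_{I_1}\mu(f)^r<\infty$. Write $g\prec f$ if $f,g\in V$ and $\int_{I_t}\mu(g)^r\le\int_{I_t}\mu(f)^r$ for all $t>0$. Call $E$ {\it stable} if $g\prec f\in E$ implies $g\in E$, and {\it monotone} if moreover $\|g\|_E\le c\|f\|_E$ for a fixed $c\ge1$.

Suppose $E$ is stable and $f\in E\cap V$. For $i=0,1$, form $f_i$ by translating each piece $\mu(f)\chi_{[n,n+1)}$ to $[2n+i,2n+i+1)$. Then $\mu(f_i)=\mu(f)$ and $\mu(f_0+f_1)=D\mu(f)$. Hence $D\mu(f)\in E$, and by iteration $D^n\mu(f)\in E$ for all $n\ge0$. If $E$ is monotone, the same argument gives, with $d=2\kappa c^2$,
\begin{equation}\label{eq:dil}
\|D^n\mu(f)\|_E\le d^{\,n+1}\|f\|_E,\qquad n\ge0.
\end{equation}

The first lemma is essentially in \cite[Section 2.3]{Cad}. It shows that nothing is lost by restricting the definition of monotonicity to $f\in V$.

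\begin{lem}\label{lem:incl}
If $E$ is monotone, then $V'\subset E\subset V$.
\end{lem}

\begin{proof}
The space $E$ contains some $\chi_Z$ with $0<m(Z)<\infty$. It therefore contains every $D^n\mu(\chi_Z)$, hence every $\chi_{(0,N)}$. Each $g\in V'$ satisfies $g\prec N\chi_{(0,N)}$ for large $N$, so $V'\subset E$.

Let $f\in E$, $f_n=\min\{|f|,n\}\chi_{(0,n)}$ and $\lambda_n^r=\int_{I_1}\mu(f_n)^r$. Then $\lambda_n\chi_{(0,1)}\prec f_n$, so $\lambda_n\|\chi_{(0,1)}\|_E\le c\|f\|_E$. Since $\mu(f_n)\uparrow\mu(f)$, we get $f\in V$.
\end{proof}

The second lemma is in the spirit of the automatic uniformity of $K$-monotone lattices \cite[Theorem 6.1]{CN03}. The dilations in the proof compensate for the fact that tail integrals are not subadditive.

\begin{lem}\label{lem:uniform}
If $E\subset V$ is stable, then $E$ is monotone.
\end{lem}

\begin{proof}
Otherwise there are $g_n\prec f_n$ with $\|f_n\|_E\le(2\kappa)^{-n}$ and $\|g_n\|_E\to\infty$. By \eqref{eq:dom}, a single $f\in E$ satisfies $g_n\prec f$ for all $n$, and we may take $f=\mu(f)$. Since $D^nf\in E$, \eqref{eq:dom} also provides $\delta_n>0$ and $h\in E$ with $\delta_nD^nf\le h$ for all $n\ge1$. Thus $\delta_nD^nf\le\mu(h)$.

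Put $\e_n=2^{-n/r}\delta_n$. After passing to a subsequence of $(g_n)$, we have $\e_n\|g_n\|_E\to\infty$. Let $g=\sup_{n\ge1}\e_n|g_n|$. As $|g_n|$ exceeds $\mu(2^{-n}s,g_n)$ only on a set of measure at most $2^{-n}s$, we have $\mu(s,g)\le\sup_n\e_n\mu(2^{-n}s,g_n)$. Dilation preserves $\prec$, so for all $t>0$,
\[
\int_{I_t}\mu(g)^r\le\sum_{n\ge1}\e_n^r\int_{I_t}\big(D^n\mu(g_n)\big)^r\le\sum_{n\ge1}2^{-n}\int_{I_t}(\delta_nD^nf)^r\le\int_{I_t}\mu(h)^r<\infty.
\]
Hence $g$ is finite almost everywhere and $g\prec h$, so $g\in E$. But $\|g\|_E\ge\e_n\|g_n\|_E$ for every $n$, a contradiction.
\end{proof}

\section{Construction of operators on $(L_p,L_\infty)$ and $(L_0,L_q)$}

This section contains the heart of the proof. We use the substitution rule: if $\Phi$ is monotone and locally absolutely continuous on an interval, then $\int|\Phi'|\,u\circ\Phi$ equals the integral of $u$ over the range of $\Phi$, for every Borel function $u\ge0$.

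\begin{lem}\label{lem:head}
Let $0<p<\infty$ and let $f=\mu(f)$, $g=\mu(g)$ belong to $L_p+L_\infty$. Put
\[
F(t)=\int_0^tf^p,\qquad G(t)=\int_0^tg^p,\qquad A=\{G\le F\}.
\]
There is a linear operator $S$ on $\X$ with $Sf=g\chi_A$ and $\|S\|_{r\to r}\le2^{1/p}$ for all $p\le r\le\infty$.
\end{lem}

\begin{proof}
Let $U=A\cap\{g>0\}$. For $t\in U$ we have $0<G(t)/2<F(t)$, so there is a unique $\varphi(t)\in(0,t)$ with $F(\varphi(t))=G(t)/2$. Since $f$ and $g$ decrease,
\[
t\,f(\varphi(t))^p\ge\int_{\varphi(t)}^tf^p=F(t)-\frac{G(t)}2\ge\frac{G(t)}2\ge\frac{t\,g(t)^p}2 .
\]
Thus $w=g/(f\circ\varphi)$ satisfies $0<w\le2^{1/p}$ on $U$. For Borel $u\ge0$, the substitutions $y=G(t)/2$ and $y=F(s)$ give
\[
\int_Ug^p\,u\circ\varphi\le2\int_0^{F(\infty)}u(F^{-1}(y))\,dy=2\int_0^\infty f^pu.
\]
Replacing $u$ by $uf^{-p}\chi_{\{f>0\}}$, we get $\int_Uw^p\,u\circ\varphi\le2\int_0^\infty u$. In particular, preimages of null sets under $\varphi$ are null, and we may define $Sh=w\cdot h\circ\varphi$ on $U$ and $Sh=0$ elsewhere. Then $Sf=g\chi_A$ and $\|S\|_{\infty\to\infty}\le2^{1/p}$. For $p\le r<\infty$,
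\[
\|Sh\|_r^r\le2^{(r-p)/p}\int_Uw^p\,|h\circ\varphi|^r\le2^{r/p}\|h\|_r^r.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
Let $0<q<\infty$ and let $f=\mu(f)$, $g=\mu(g)$ belong to $L_0+L_q$. Put
\[
F(t)=\int_t^\infty f^q,\qquad G(t)=\int_t^\infty g^q,\qquad B=\{G\le F\}.
\]
There is a linear operator $R$ on $\X$ with $Rf=g\chi_B$, $\|R\|_{0\to0}\le2$ and $\|R\|_{r\to r}\le2^{1/r}$ for all $0<r\le q$.
\end{lem}

\begin{proof}
Let $U=B\cap\{g>f\}$. For $t\in U$ we have $0<G(t)\le F(t)$, so there is a unique $\varphi(t)\ge t$ with $F(\varphi(t))=G(t)$. Then
\[
0<f(\varphi(t))\le f(t)<g(t),
\]
so $w=g/(f\circ\varphi)>1$ on $U$. For Borel $u\ge0$, the substitutions $y=G(t)$ and $y=F(s)$ give
\[
\int_Ug^q\,u\circ\varphi\le\int_0^{F(0+)}u(F^{-1}(y))\,dy=\int_0^\infty f^qu.
\]
Replacing $u$ by $uf^{-q}\chi_{\{f>0\}}$ and using $w>1$, we obtain
\begin{equation}\label{eq:tail}
\int_Uw^r\,u\circ\varphi\le\int_0^\infty u,\qquad 0\le r\le q.
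\end{equation}
Again preimages of null sets are null. Define
\[
Rh=w\cdot h\circ\varphi\ \text{ on }U,\qquad Rh=\frac gf\,h\ \text{ on }B\cap\{0<g\le f\},
\]
and $Rh=0$ elsewhere. Then $Rf=g\chi_B$. Taking $u=|h|^r$ in \eqref{eq:tail} gives $\|Rh\|_r^r\le2\|h\|_r^r$. Taking $r=0$ and $u=\chi_{\supp h}$ gives $\|Rh\|_0\le2\|h\|_0$.
\end{proof}

\section{Interpolation spaces for couples of $L_p$-spaces}

We prove the necessity of the monotonicity conditions first, then their sufficiency.

\begin{thm}\label{thm:nec}
Let $0\le p<q\le\infty$ and $E\in\Int(L_p,L_q)$. If $p>0$, then $E$ is $p$-head monotone. If $q<\infty$, then $E$ is $q$-tail monotone.
\end{thm}

\begin{proof}
Let $p>0$, $f\in E$ and $|g|^p\headd|f|^p$. Lemma \ref{lem:sym}, Lemma \ref{lem:head} with $A=(0,\infty)$, and Lemma \ref{lem:sym} again provide operators bounded on $(L_p,L_q)$ which map
\[
f\mapsto\mu(f)\mapsto\mu(g)\mapsto g.
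\]
So $g\in E$. As $E\subset L_p+L_q\subset L_p+L_\infty$, Lemma \ref{lem:uniform} shows that $E$ is $p$-head monotone. For the second assertion, use Lemma \ref{lem:tail} and the inclusion $L_p+L_q\subset L_0+L_q$ instead.
\end{proof}

For the converse we need a consequence of Holmstedt's formula \cite{Hol70}, whose short proof we include. For $0<p<q\le\infty$ and $t>0$, put $\alpha=\frac1p-\frac1q$ and
\[
N_t(x)=\|x\chi_{(0,t)}\|_p+t^\alpha\|x\chi_{(t,\infty)}\|_q .
\]

\begin{lem}\label{lem:holm}
There is $\gamma=\gamma(p,q)$ such that $N_t(\mu(Tf))\le\gamma N_t(\mu(f))$ whenever $\|T\|_{p\to p},\|T\|_{q\to q}\le1$, $f\in L_p+L_q$ and $t>0$.
\end{lem}

\begin{proof}
Let $x\ge0$ be decreasing. H\"older's inequality gives $N_t(x)\le2t^\alpha\|x\|_q$. Also $N_t(x)\le2\|x\|_p$, because $\|x\chi_{(t,\infty)}\|_q\le x(t)^{1-p/q}\|x\|_p^{p/q}$ and $x(t)\le t^{-1/p}\|x\|_p$. Now let $f=a+b$ be the splitting of $f$ at $t$. Since $\mu(Tf)\le D\mu(Ta)+D\mu(Tb)$, we get from \eqref{eq:split}
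\[
N_t(\mu(Tf))\lesssim\|a\|_p+t^\alpha\|b\|_q\lesssim N_t(\mu(f))+t^{1/p}\mu(t,f).
\]
The last term is at most $\|\mu(f)\chi_{(0,t)}\|_p$.
\end{proof}

\begin{thm}\label{thm:suf}
Let $0<p<q<\infty$ and let $E$ be a quasi-Banach function space.
\begin{enumerate}[{\rm (i)}]
\item If $E$ is $p$-head monotone, then $E\in\Int(L_p,L_\infty)$.
\item If $E$ is $q$-tail monotone, then $E\in\Int(L_0,L_q)$.
\item If $E$ has both properties, then $E\in\Int(L_p,L_q)$.
\end{enumerate}
In each case, the norm on $E$ of an operator $T$ bounded on the couple is controlled by $p$, $q$, $E$ and any upper bound for the two endpoint norms of $T$.
\end{thm}

\begin{proof}
In (i) and (ii), the required inclusions are Lemma \ref{lem:incl}. They imply those in (iii), since splitting at $t=1$ shows that
\[
L_p\cap L_q\subset(L_0\cap L_q)+(L_p\cap L_\infty),\qquad (L_p+L_\infty)\cap(L_0+L_q)\subset L_p+L_q.
\]
Let $T$ be bounded on the relevant couple and let $f\in E$. In (i) and (iii) we scale $T$ so that its endpoint norms are at most $1$.

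(i) For the couple $(L_p,L_\infty)$, the second term of $N_t(\mu(f))$ is at most the first. So Lemma \ref{lem:holm} gives $|Tf|^p\headd|2\gamma f|^p$, and $\|Tf\|_E\lesssim\|f\|_E$.

(ii) Let $k\ge0$ be an integer with $\|T\|_{0\to0},\|T\|_{q\to q}\le2^k$, and let $f=a+b$ be the splitting at $t$. As $\|Ta\|_0\le2^kt$, we have $\mu(2^kt+s,Tf)\le\mu(s,Tb)$ for $s>0$. By \eqref{eq:split},
\[
\int_{2^kt}^\infty\mu(Tf)^q\le2^{kq}\|b\|_q^q\le2^{kq+1}\int_{t/2}^\infty\mu(f)^q\le\int_{2^kt}^\infty\big(2^kD^{k+1}\mu(f)\big)^q .
\]
This holds for all $t>0$, so tail monotonicity and \eqref{eq:dil} give $\|Tf\|_E\le c\,2^kd^{\,k+2}\|f\|_E$.

(iii) Put $x=\gamma\mu(f)$ and $y=\mu(Tf)$. Apply Lemmas \ref{lem:head} and \ref{lem:tail} with $x,y$ in place of $f,g$, obtaining sets $A,B$ and operators $S,R$. Since $N_t(y)\le N_t(x)$, every $t>0$ lies in $A$ or in $B$. Therefore
\[
y\le y\chi_A+y\chi_B=Sx+Rx.
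\]
By (i) and (ii), $S$ and $R$ act on $E$ with norms $\lesssim1$. Hence $y\in E$, so $Tf\in E$ and $\|Tf\|_E\lesssim\|y\|_E\lesssim\|x\|_E\lesssim\|f\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:nec} and \ref{thm:suf} give (a) and (b). They also show that each side of (c) holds exactly when $E$ is both $p$-head monotone and $q$-tail monotone.
\end{proof}

\section{Interpolation spaces for couples of $\ell^p$-spaces}\label{sec:seq}

To pass to sequences, we average the operator of Lemma \ref{lem:tail}. This is the only step which uses $q\ge1$. Let $e_k=\chi_{[k,k+1)}$ denote the unit vectors.

\begin{lem}\label{lem:seq}
Let $1\le q<\infty$ and let $f=\mu(f)$, $g=\mu(g)$ be sequences in $\ell^q$ with $g^q\taill f^q$. There is a linear operator $T$ on $\ell^q$ with $Tf=g$ which is bounded on $\ell^r$ for all $0\le r\le q$.
\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{lem:tail} and its proof; here $B=(0,\infty)$. Let $T=PR$, where $P$ averages over each interval $[n,n+1)$. Then $Tf=g$, and $\|T\|_{r\to r}\le2$ for $1\le r\le q$.

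The function $Re_k$ is supported in $[k,k+1)\cup(U\cap J)$, where $J$ is the interval $\{t:F(k+1)<G(t)\le F(k)\}$. By \eqref{eq:tail} with $r=0$ and $u=e_k$, we have $m(U\cap J)\le1$. Now $U$ is a union of intervals $[n,n+1)$. The interval $J$ contains at most one of them and cuts at most two others. So $Te_k$ has at most four nonzero entries, each of modulus at most $2$. For $x\in\ell^1$ we have $Tx=\sum_kx_kTe_k$. It follows that $\|Tx\|_0\le4\|x\|_0$, and that $\|Tx\|_r^r\le4\cdot2^r\|x\|_r^r$ for $0<r<1$.
\end{proof}

The implication (b)$\Rightarrow$(a) below is a Boyd-type argument, as in \cite{Mon96,Cad,CSZ}. We arrange it so that only tail majorization appears.

\begin{proof}[Proof of Theorem \ref{thm:seq}]
(a)$\Rightarrow$(c). We have $E\subset\ell^p+\ell^q=\ell^q$. Lemmas \ref{lem:sym} and \ref{lem:seq} provide operators bounded on $(\ell^p,\ell^q)$ which map $u\mapsto\mu(u)\mapsto\mu(v)\mapsto v$. (This also works for $p=0$.)

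(c)$\Rightarrow$(b) is Lemma \ref{lem:uniform}.

(b)$\Rightarrow$(a). By Lemma \ref{lem:incl}, $e_0\in E\subset\ell^q$. With $d$ as in \eqref{eq:dil}, put $\delta=(2\kappa d)^{-1}$ and fix $p\in(0,q)$ so small that $2\delta^p>1$. Let $u\in E$ and $f=\mu(u)$. By \eqref{eq:dom} and \eqref{eq:dil}, there is $h\in E$ with $\|h\|_E\lesssim\|u\|_E$ and $\delta^nD^nf\le h$ for all $n\ge0$. We may take $h=\mu(h)$. Then $f(2^{-n}t)\le\delta^{-n-1}h(2t)$, so
\[
\frac1t\int_0^tf^p\le\sum_{n\ge1}2^{-n}f(2^{-n}t)^p\lesssim h(2t)^p .
\]
Thus $\|f\chi_{(0,t)}\|_p\lesssim t^{1/p}h(2t)\le t^\alpha\|h\chi_{(t,\infty)}\|_q$. Since also $f\le h$, we get $N_t(f)\lesssim t^\alpha\|h\chi_{(t,\infty)}\|_q$. If $\|T\|_{p\to p},\|T\|_{q\to q}\le1$, Lemma \ref{lem:holm} now gives
\[
\|\mu(Tu)\chi_{(t,\infty)}\|_q\lesssim\|h\chi_{(t,\infty)}\|_q,\qquad t>0.
\]
By (b), $Tu\in E$ and $\|Tu\|_E\lesssim\|u\|_E$. Finally, each $v\in\ell^p$ is the image of $e_0$ under the operator $x\mapsto x_0v$, which is bounded on $(\ell^p,\ell^q)$. Hence $\ell^p\subset E$.
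\end{proof}

\begin{thebibliography}{99}

\bibitem{AC84} J. Arazy and M. Cwikel, \emph{A new characterization of the interpolation spaces between $L^p$ and $L^q$}, Math. Scand. 55 (1984), 253--270.

\bibitem{ACN} S. V. Astashkin, M. Cwikel and P. G. Nilsson, \emph{Arazy--Cwikel and Calder\'on--Mityagin type properties of the couples $(\ell^p,\ell^q)$, $0\le p<q\le\infty$}, Ann. Mat. Pura Appl. 202 (2023), no. 4; arXiv:2106.03083.

\bibitem{AN} S. V. Astashkin and P. G. Nilsson, \emph{Arazy--Cwikel property for quasi-Banach couples}, arXiv:2111.11782.

\bibitem{Cad} L. Cadilhac, \emph{Majorization, interpolation and noncommutative Khintchine inequalities}, Studia Math. 258 (2021). Numbering refers to arXiv:1812.03861.

\bibitem{CSZ} L. Cadilhac, F. Sukochev and D. Zanin, \emph{Lorentz--Shimogaki and Arazy--Cwikel theorems revisited}, Pacific J. Math. 328 (2024), 227--254. Statements and numbering refer to arXiv:2009.02145.

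\bibitem{Cal66} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. 26 (1966), 273--299.

\bibitem{Cwi81} M. Cwikel, \emph{Monotonicity properties of interpolation spaces II}, Ark. Mat. 19 (1981), 123--136.

\bibitem{CN03} M. Cwikel and P. G. Nilsson, \emph{Interpolation of weighted Banach lattices}, Mem. Amer. Math. Soc. 165 (2003), no. 787.

\bibitem{CN17} M. Cwikel and P. G. Nilsson, \emph{An alternative characterization of normed interpolation spaces between $\ell^1$ and $\ell^q$}, arXiv:1711.04809.

\bibitem{Hol70} T. Holmstedt, \emph{Interpolation of quasi-normed spaces}, Math. Scand. 26 (1970), 177--199.

\bibitem{LSZ} G. Levitina, F. Sukochev and D. Zanin, \emph{Cwikel estimates revisited}, Proc. Lond. Math. Soc. 120 (2020), 265--304.

\bibitem{LS71} G. G. Lorentz and T. Shimogaki, \emph{Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. 159 (1971), 207--221.

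\bibitem{Mit65} B. S. Mityagin, \emph{An interpolation theorem for modular spaces}, Mat. Sb. 66 (1965), 473--482.

\bibitem{Mon96} S. J. Montgomery-Smith, \emph{The Hardy operator and Boyd indices}, Lecture Notes in Pure and Appl. Math. 175, Dekker, 1996, 359--364.

\bibitem{Spa78} G. Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. 62 (1978), 229--271.

\end{thebibliography}

\end{document}
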